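# Larger clique minors in broken Chimera graphs, in near-cubic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boothby, King and Roy find a largest *native* clique embedding in a broken $N\times N$ Chimera graph in time $O(N^4)$. We optimize exactly over a strictly larger class, the *triangular* embeddings, in time $O(N^3\log^3N)$, under any prescribed upper bound on chain size. The clique found is never smaller than the native optimum and can be larger by a factor $\sqrt N/2$. It is also within a factor 4 of the optimum in the more general cross model of Lobe, Schürmann and Stollenwerk. We prove that exact optimization in that model is NP-hard.

## 1. Introduction

### Definitions

The Chimera graph $\mathcal C_{M,N,L}$ has a cell $(x,y)$ for each column $1\le x\le M$ and row $1\le y\le N$. Each cell is a complete bipartite graph between $L$ horizontal and $L$ vertical vertices, called qubits. Inter-cell edges join the $j$th horizontal qubits of consecutive cells in a row, and the $j$th vertical qubits of consecutive cells in a column. A *broken Chimera graph* $G$ is obtained by deleting any vertices and any inter-cell edges. This includes all induced subgraphs.

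A horizontal *wire* is a path of $G$ consisting of horizontal qubits. Vertical wires are defined likewise. A *run* is a maximal wire. A horizontal and a vertical wire *cross* if they meet a common cell, in which case an edge of $G$ joins them.

A **cross embedding** of $K_k$ consists of disjoint horizontal wires $h_1,\dots,h_k$ and disjoint vertical wires $v_1,\dots,v_k$ such that

- $h_i$ crosses $v_i$ for every $i$, and
- for $i\ne j$, $h_i$ crosses $v_j$ or $h_j$ crosses $v_i$.

The *chains* $h_i\cup v_i$ are the branch sets of a $K_k$ minor. The *size* of a chain is its number of qubits. The embedding is **triangular** if the chains can be numbered so that $h_i$ crosses $v_j$ whenever $i\le j$.

If $h_i$ crosses $v_j$, then $h_i$ and $h_j$ both meet the column of $v_j$, and $v_i$ and $v_j$ both meet the row of $h_i$. Hence:

> **(O)** In a cross embedding, any two horizontal wires meet a common column, and any two vertical wires meet a common row. In particular, distinct wires lie in distinct runs.

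The **native** embeddings of Boothby, King and Roy have the following structure [1, Theorem 1 and its proof]. A native embedding with chain size $n+1$ lies in an $n\times n$ window and consists of $n$ bundles, each of at most $L$ chains.

- **(N1)** Each chain of bundle $i$ consists of a horizontal wire of $n-i+1$ qubits and a vertical wire of $i$ qubits. All wires of the bundle end in one corner cell $(x_i,y_i)$.
- **(N2)** $x_i$ is the leftmost or rightmost column of the window not among $x_1,\dots,x_{i-1}$.
- **(N3)** For $i<j$, the horizontal wires of bundle $i$ cross the vertical wires of bundle $j$.

Numbering the chains bundle by bundle shows that native embeddings are triangular.

Let $\nu_\ell,\tau_\ell,\kappa_\ell$ be the largest numbers of chains in a native, triangular and cross embedding in $G$, respectively, with all chains of size at most $\ell$. We omit the subscript when the size is unrestricted. Thus
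$$\nu_\ell\le\tau_\ell\le\kappa_\ell .$$

### Previous results

Boothby, King and Roy [1, Theorem 2], improving on Klymko, Sullivan and Humble [2], find a largest native embedding with chain size $n+1$ in time $O(n^2MNL)$. For fixed $L$ and $M\le N$, they refine this to $O(N^3)$ for one value of $n$. Trying every $n$ gives the largest native clique, or the shortest native chains for a given clique, in time $O(N^4)$. Their algorithm underlies the clique embedder in D-Wave's `minorminer` library. We know of no faster one, and of no polynomial-time exact algorithm for a substantially larger class.

Lobe, Schürmann and Stollenwerk [3] introduced cross embeddings and compute $\kappa$ by integer programming. Their time bound is exponential in the number of broken qubits. They describe the program as a matching problem with side constraints, which is NP-hard in general. We know of no earlier reduction to the cross problem itself. Lobe and Lutz [4] proved that embedding an arbitrary graph in a broken Chimera graph is NP-complete, using long cycles rather than cliques.

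### New results

All algorithms are deterministic, and times are for the word RAM.

**Theorem 1 (main theorem).** *Given a broken Chimera graph $G\subseteq\mathcal C_{M,N,L}$ and $2\le\ell\le M+N$, a triangular embedding with $\tau_\ell$ chains, each of size at most $\ell$, can be found in time*
$$O(LMN\,\ell\log^3\ell).$$
*For fixed $L$ and $M\le N$, each of the following can be found in time $O(N^3\log^3N)$:*

1. *a largest triangular embedding;*
2. *given $k\le\tau$, a triangular embedding of $K_k$ whose largest chain is as small as possible.*

So in both tasks the exponent drops from 4 to 3, and the value obtained is at least as good as the best native one. Allowing a small additive loss gives linear time.

**Theorem 2.** *In time $O(LMN)$ one can find a triangular embedding with at least $\tau_\ell-O(L\,\ell^{1/2}\log^{3/2}\ell)$ chains, each of size at most $\ell$.*

The larger class also gives a constant-factor guarantee, which native embeddings lack.

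**Theorem 3.** *(a) For all $G$ and $\ell$, we have $\tau_\ell\ge\kappa_\ell/4$.*

*(b) For every $L$ and every square $N$, some induced subgraph of $\mathcal C_{N,N,L}$ has $\nu\le2L$ and $\tau\ge L\sqrt N$.*

Finally, Theorem 1 cannot be extended to all cross embeddings unless P = NP.

**Theorem 4.** *For every fixed $L\ge1$, it is NP-complete to decide, given $k$ and an induced subgraph of $\mathcal C_{N,N,L}$, whether $\kappa\ge k$.*

Two qualifications apply to the comparison with [1]. Our chains obey the size bound, but need not be paths or have equal sizes. For a single prescribed chain size, our bound exceeds the refined $O(N^3)$ of [1] by up to three logarithmic factors, so there the gain is the larger class.

**Method and credit.** We generalize the working rectangles of [1] and obtain a bottleneck path problem on $O(N^4)$ rectangles. An uncrossing argument then lets us process a whole line of rectangles while storing a single number. That argument is in the spirit of Tamaki's commitment lemma for directed pathwidth [5]. A dyadic tiling makes it compatible with the bound on chain size.

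## 2. Embeddings as paths of rectangles

We double the coordinates: column $x$ occupies the two *positions* $2x-1$ and $2x$, and likewise for rows. All intervals are intervals of integers. A horizontal run through columns $a,\dots,b$ has *extent* $[2a-1,2b]$, and vertical extents are defined likewise. A run *spans* an interval if its extent contains that interval.

A column or row is *inside* an interval if both of its positions belong to the interval. Write $\|X\|$ for the number of columns (or rows) inside $X$. Then
$$2\|X\|\le|X|\le2\|X\|+2 .$$

A *state* is a pair $R=(X,Y)$ of nonempty intervals $X\subseteq[1,2M]$ and $Y\subseteq[1,2N]$. Define:

- $\mathcal H(R)$, the set of horizontal runs that span $X$ and whose row is inside $Y$;
- $\mathcal V(R)$, the set of vertical runs that span $Y$ and whose column is inside $X$;
- $F(R)=|\mathcal H(R)|+|\mathcal V(R)|$.

Fix $k\ge1$. A state is *short* if $\|X\|+\|Y\|\le\ell$. It is *good* if it is short and $F(R)\ge k$. It is a *source* if $|Y|=1$ and a *sink* if $|X|=1$. At a source $\mathcal H$ is empty, and at a sink $\mathcal V$ is empty.

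A *move* passes from one state to another by deleting an end position of $X$ or adding one position to $Y$. A move can only enlarge $\mathcal H$ and can only shrink $\mathcal V$.

Moreover, **a move changes at most one of $\mathcal H$ and $\mathcal V$**. Suppose it deletes a position from $X$. If the other position of that column is in $X$, then the same runs span $X$ before and after, so $\mathcal H$ is unchanged. Otherwise the same columns are inside $X$ before and after, so $\mathcal V$ is unchanged. The argument for $Y$ is the same, applied to the reversed move.

**Lemma 5.** *The following are equivalent.*

*(a) $\tau_\ell\ge k$.*

*(b) There are short states $R_i=(X_i,Y_i)$, for $1\le i\le k$, with $X_1\supseteq\dots\supseteq X_k$ and $Y_1\subseteq\dots\subseteq Y_k$, such that $|\mathcal H(R_i)|\ge i$ and $|\mathcal V(R_i)|\ge k-i+1$.*

*(c) Some sequence of moves leads from a source to a sink and visits only good states.*

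*Proof.* (a)⇒(b). Take a triangular embedding of $K_k$ with chain sizes at most $\ell$. Let $X_i$ be the smallest interval with the columns of $v_i,\dots,v_k$ inside it. Let $Y_i$ be the smallest interval with the rows of $h_1,\dots,h_i$ inside it. The wire $h_i$ meets every column inside $X_i$, and $v_i$ meets every row inside $Y_i$, so $R_i$ is short. The runs of $h_1,\dots,h_i$ lie in $\mathcal H(R_i)$, and those of $v_i,\dots,v_k$ lie in $\mathcal V(R_i)$. They are distinct by (O).

(b)⇒(a). Greedily choose distinct runs $h_i\in\mathcal H(R_i)$ for $i=1,\dots,k$, and distinct runs $v_i\in\mathcal V(R_i)$ for $i=k,\dots,1$. Trim $h_i$ to the columns inside $X_i$, and $v_i$ to the rows inside $Y_i$. Each chain now has size at most $\ell$. For $i\le j$, the column of $v_j$ is inside $X_j\subseteq X_i$ and the row of $h_i$ is inside $Y_i\subseteq Y_j$. So $h_i$ crosses $v_j$.

(b)⇒(c). Choose singletons $Y_0\subseteq Y_1$ and $X_{k+1}\subseteq X_k$. Start at $(X_1,Y_0)$. For $i=1,\dots,k$, first grow $Y$ from $Y_{i-1}$ to $Y_i$, and then shrink $X$ from $X_i$ to $X_{i+1}$. Every state in round $i$ has $X\subseteq X_i$ and $Y\subseteq Y_i$, so it is short. While $Y$ grows, $|\mathcal H|\ge i-1$ and $|\mathcal V|\ge k-i+1$. While $X$ shrinks, $|\mathcal H|\ge i$ and $|\mathcal V|\ge k-i$. So all states visited are good.

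(c)⇒(b). Along the sequence, $|\mathcal H|$ rises from $0$ to at least $k$. Let $R_i$ be the first state with $|\mathcal H|\ge i$. Its predecessor is good and has $|\mathcal H|\le i-1$, so it has $|\mathcal V|\ge k-i+1$. The move into $R_i$ changes $\mathcal H$, so it leaves $\mathcal V$ unchanged. ∎

A *good path* is a sequence of moves that starts at a source and visits only good states. A state is *reachable* if some good path ends at it. We must decide whether a sink is reachable without examining all short states.

## 3. One number per line

Write the state $(X,[p,q])$ as $(w,q)$, where $w=(X,p)$. For $w'=(X',p')$, write $w'\preceq w$ if $X'\supseteq X$ and $p'\ge p$. Along a sequence of moves, both $w$ and $q$ are nondecreasing.

**Lemma 6 (increasing differences).** *If $w'\preceq w$ and $p'\le r\le s\le 2N$, then*
$$F(w',s)-F(w',r)\le F(w,s)-F(w,r).$$

*Proof.* We have $F(w,s)-F(w,r)=\alpha(w)-\beta(w)$, where:

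- $\alpha(w)$ counts the horizontal runs that span $X$ and whose row $y$ satisfies $r<2y\le s$;
- $\beta(w)$ counts the vertical runs whose column is inside $X$ and whose extent $[c,d]$ satisfies $c\le p$ and $r\le d<s$.

The same formula holds for $w'$. Since $X\subseteq X'$ and $p\le p'$, we have $\alpha(w')\le\alpha(w)$ and $\beta(w')\ge\beta(w)$. ∎

**Lemma 7 (lowering).** *Suppose that $(w,q)$ is reachable, that $p\le m\le q$, and that $F(w,m)\ge F(w,s)$ for all $s\in[m,q]$. Then $(w,m)$ is reachable.*

*Proof.* Take a good path with states $(w_t,q_t)$, where $w_t=(X_t,p_t)$, ending at $(w,q)$. Discard the initial states with $p_t>m$. Replace each remaining state by $(w_t,\min(q_t,m))$.

Consecutive new states are equal or differ by a move, and the last one is $(w,m)$. If nothing was discarded, the first state is unchanged. Otherwise the first remaining state has $p_t=m<q_t$, so its new interval is $\{m\}$. In both cases the new sequence starts at a source.

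The new states are short, because the intervals $Y$ have only shrunk. If $q_t>m$, Lemma 6 gives
$$F(w_t,q_t)-F(w_t,m)\le F(w,q_t)-F(w,m)\le0 .$$
So $F(w_t,m)\ge F(w_t,q_t)\ge k$, and all new states are good. ∎

An *upward line* is a set $\lambda=\{(w,q):a\le q\le b\}$ of short states, ordered by increasing $q$. Its *tip* is its last reachable state, if it has one. A state of $\lambda$ is an *entry* if it is a source, or if some move leads to it from a reachable state outside $\lambda$. An entry need not be good.

The next lemma shows that the last entry alone determines the tip.

**Lemma 8.** *If $\lambda$ has no entry, it has no tip. Otherwise let $(w,e)$ be its last entry.*

*(i) If $F(w,e)\ge k$, the tip is $(w,r)$, where $r\in[e,b]$ is largest such that $F(w,\cdot)\ge k$ throughout $[e,r]$.*

*(ii) If $F(w,e)<k$, the tip is $(w,r)$, where $r\in[a,e-1]$ is largest such that $F(w,r)\ge k$. If there is no such $r$, there is no tip.*

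*Proof.* A good path ending in $\lambda$ finishes by moving along $\lambda$ from an entry, and that entry is at or before $(w,e)$. This proves the first assertion and (i). In case (ii) it shows that no state $(w,q)$ of $\lambda$ with $q\ge e$ is reachable. It remains to show that $(w,r)$ is reachable when $r$ exists.

If $r=p$, then $(w,r)$ is a good source and we are done. So assume $r>p$. Since $e>r\ge a$, the state $(w,e)$ is not a source, and $(w,e-1)$ belongs to $\lambda$. Hence $(w,e)$ is an entry because of a move from a reachable state $(w',e)$ with $w'\ne w$. Here $w'\preceq w$ and $p'\le p+1\le r$.

Choose $m\in[r,e]$ maximizing $F(w',m)$. By Lemma 7, $(w',m)$ is reachable. By Lemma 6,
$$F(w,m)-F(w,r)\ge F(w',m)-F(w',r)\ge0 .$$
Thus $(w,m)$ is good, and it is reachable by one move from $(w',m)$. But $r$ is the only value in $[r,e]$ at which $F(w,\cdot)\ge k$. So $m=r$. ∎

A *downward line* is defined in the same way, with $X$ and $q$ fixed and $p$ decreasing. Reflecting the rows shows that Lemmas 6–8 have mirror images for downward lines.

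## 4. Proof of Theorem 1

### 4.1 Covering the short states by few lines

There are $O(M\ell)$ intervals $X$ with $\|X\|\le\ell$. For each of them, put $c=\ell-\|X\|$ and
$$S_X=\{(p,q):1\le p\le q\le2N,\ \|[p,q]\|\le c\}.$$
We identify $S_X$ with the set of short states whose first interval is $X$. For $1\le p\le q\le 2N$, the pair $(p,q)$ is in $S_X$ if $q-p\le2c$, and is not in $S_X$ if $q-p>2c+1$.

A *dyadic square* is a product of two intervals of the form $[j2^s+1,(j+1)2^s]$, with $j,s\ge0$ and the same $s$ in both. The *tiles* of $X$ are the maximal dyadic squares contained in $S_X$. They partition $S_X$.

A tile of side $\sigma$ is partitioned into $\sigma$ upward lines, and also into $\sigma$ downward lines. We call all of these the *lines of $X$*. The algorithm computes all their tips, using three facts.

**(T1) Each $X$ has $O(N\log\ell)$ lines.** A tile has side $\sigma\le\min(2N,2\ell+2)$. Its dyadic parent is not contained in $S_X$. So the tile lies within distance $O(\sigma)$ of one of the straight lines $q=p$, $q=p+2c$ and $q=2N$. Comparing areas, there are $O(N/\sigma)$ tiles of side $\sigma$. Each of the $O(\log\ell)$ possible sides therefore contributes $O(N)$ lines.

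We store the tiles in quadtrees, with an array of roots of side $\Theta(\min(N,\ell))$ along the diagonal. These have $O(N)$ nodes in total, and locate the tile containing a given pair in time $O(\log\ell)$.

**(T2) If $X'\supseteq X$, each line of $X'$ lies in a unique line of $X$ of the same direction**, when lines are viewed as sets of pairs $(p,q)$. Indeed $S_{X'}\subseteq S_X$, so each tile of $X'$ lies in a tile of $X$.

**(T3) A move between two distinct tiles of $X$ increases the value of $q-p$ at the tile's centre.** Let the tiles have sides $\sigma$ and $\sigma'$. The centre advances by $(\sigma+\sigma')/2$ in the direction of the move. In the other coordinate the tiles overlap, so their centres differ by at most $(\sigma+\sigma')/2-1$.

### 4.2 Range queries

Applying Lemma 8 takes one evaluation of $F$ and one range query. For a given $w$, the query asks for the first $q$ in a range with $F(w,q)<k$, or the last with $F(w,q)\ge k$. We build a structure, independent of $k$, that answers these in time $O(\log\ell)$.

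First compute the run containing each qubit, in time $O(LMN)$. Now fix $p$ and the left end $x$ of $X$. Only values $q\le p+2\ell+1$ and right ends $x'\le x+2\ell+1$ matter.

The array $q\mapsto F([x,x'],[p,q])$ is a sum of indicator functions of intervals. Each contributing horizontal run adds 1 on a suffix, and each contributing vertical run adds 1 on a prefix. As $x'$ increases, horizontal runs only leave this sum and vertical runs only join it.

The horizontal runs involved have $x$ in their extent and lie in $O(\ell)$ rows. The vertical runs involved have $p$ in their extent and lie in $O(\ell)$ columns. So the whole sweep over $x'$ makes $O(L\ell)$ range additions.

Store the successive arrays in a persistent segment tree that supports range addition and keeps minima and maxima. Each update or query costs $O(\log\ell)$. Doing this for all $(x,p)$, and symmetrically for downward lines, takes time
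$$O(LMN\ell\log\ell).\tag{1}$$

### 4.3 Deciding whether $\tau_\ell\ge k$

Process the intervals $X$ by decreasing length. For each $X$, process its tiles by increasing value of $q-p$ at the centre, using a bucket sort. Within a tile, process the upward lines by decreasing $p$ and the downward lines by increasing $q$.

Let $\lambda$ be an upward line in a tile $Q$ of side $\sigma$; downward lines are symmetric. We find the last entry of $\lambda$ by considering the four possible kinds of entry.

1. *A source.* Only the first state of $\lambda$ can be a source.

2. *A move from an interval $X'$ with one more position than $X$.* There are at most two such $X'$, and they have been processed. By (T2), the last entry of this kind comes from the last of the tips of those upward lines of $X'$ that lie in $\lambda$. Before processing $X$, we pass each tip of each such $X'$ to the line of $X$ containing it, using one point location.

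3. *A move within $Q$.* Such a move comes from the preceding upward line of $Q$. The tip of that line gives the last entry of this kind.

4. *A move from another tile $Q'$ of $X$.* By (T3), $Q'$ has been processed. The move leaves $Q'$, so it starts at the last state of a line of $Q'$, namely the line in the direction of the move. That state is reachable exactly when it is the tip of that line. There are at most $2\sigma$ such moves into $Q$ altogether, and we test each once.

Given the last entry, Lemma 8 yields the tip of $\lambda$. By induction, all tips are computed correctly. A sink is reachable exactly when some line with $|X|=1$ has a tip. By Lemma 5, this decides whether $\tau_\ell\ge k$.

By (T1), each $X$ requires $O(N\log\ell)$ point locations and range queries. One decision therefore takes time
$$O(MN\ell\log^2\ell).\tag{2}$$

### 4.4 Recovering the embedding

Every last entry found above is either a source or one move from the tip of a previously processed line. Record which. From a reachable sink that is a tip, follow these records back to a source.

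No line is repeated, and the intervals $X$ encountered are nested, so at most $2M$ of them occur. By (T1), we visit $O(MN\log\ell)$ lines.

Replay these lines forwards, maintaining a good path to the current tip.

- In case (i) of Lemma 8, move to the entry (or start there, if it is a source) and continue along the line.
- In case (ii), if the tip is a source, restart there. Otherwise lower the current path to $m=r$ as in Lemma 7, and append one move.

A good path has $O(\ell)$ states, since $X$ shrinks, $Y$ grows, and $|X|,|Y|\le2\ell+2$. So each step costs $O(\ell)$, and the total is within (2).

The constructions (c)⇒(b)⇒(a) of Lemma 5 then give the embedding in time $O(L\ell^2)$. This is within (1), because $\ell\le M+N\le 2MN$.

### 4.5 Total time

Short states have $F\le L\ell$, so $\tau_\ell\le L\ell$. By (1) and (2), binary search on $k$ takes total time
$$O\big(LMN\ell\log\ell+MN\ell\log^2\ell\,\log(L\ell)\big)=O(LMN\ell\log^3\ell).$$

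No chain has more than $M+N$ qubits, so taking $\ell=M+N$ solves task 1. For task 2, fix $k$ and use binary search on $\ell$, which is valid because $\tau_\ell$ is nondecreasing in $\ell$. For fixed $L$ and $M\le N$, this makes $O(\log N)$ decisions, each costing $O(N^3\log^2N)$ including preprocessing. ∎

## 5. Proof of Theorem 2

Fix an integer $t\ge1$. Split the columns into consecutive groups of $t$, discarding an incomplete last group. Do the same with the rows. A $t\times t$ block of the unbroken graph contains $Lt$ horizontal and $Lt$ vertical paths of $t$ qubits each.

Define a graph $G'$ whose vertices are those paths that are intact in $G$. Join every horizontal path to every vertical path in the same block; these cross in $G$. Join consecutive collinear paths when $G$ contains the edge between them.

Then $G'$ is a broken Chimera graph in $\mathcal C_{\lfloor M/t\rfloor,\lfloor N/t\rfloor,Lt}$, and it can be built in time $O(LMN)$. A triangular embedding in $G'$ expands to one in $G$, with chain sizes multiplied by $t$. Put $\ell'=\lfloor\ell/t\rfloor$ and $\delta=2L(t-1)$. We claim that
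$$\tau_{\ell'}(G')\ge\tau_\ell(G)-2\delta .\tag{3}$$

Take an optimal triangular embedding in $G$, with $k=\tau_\ell(G)$ chains. We may assume $k>2\delta$. Let $A_i$ be the smallest interval of columns containing those of $v_i,\dots,v_k$. Let $B_i$ be the smallest interval of rows containing those of $h_1,\dots,h_i$. Then $|A_i|+|B_i|\le\ell$.

Let $A_i'$ and $B_i'$ be the unions of the groups contained in $A_i$ and $B_i$. This removes at most $2(t-1)$ columns and at most $2(t-1)$ rows. Each column contains at most $L$ of the wires $v_j$, since they all meet the row of $h_1$. Each row contains at most $L$ of the wires $h_j$, since they all meet the column of $v_k$. Hence, for $\delta<i\le k-\delta$:

- at least $i-\delta$ of $h_1,\dots,h_i$ lie in rows of $B_i'$ and meet every column of $A_i'$;
- at least $k-\delta-i+1$ of $v_i,\dots,v_k$ lie in columns of $A_i'$ and meet every row of $B_i'$.

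These wires give distinct runs of $G'$. The sets $A_i'$ decrease and the sets $B_i'$ increase. So condition (b) of Lemma 5 holds in $G'$ with parameters $k-2\delta$ and $\ell'$. This proves (3).

Apply Theorem 1 to $G'$, capping $\ell'$ at the sum of its grid dimensions. If $\ell'<2$ or $G'$ is empty, return the empty embedding. The total time is
$$O\big(LMN+LMN\,\ell\log^3\ell\,/\,t^2\big).$$
Taking $t=\lceil\ell^{1/2}\log^{3/2}\ell\rceil$ proves the theorem. ∎

## 6. Proof of Theorem 3

**(a)** We partition any cross embedding into four triangular ones, without changing its chains. A related connection between connected matchings and triangular submatrices appears in [6].

Let $y_i$ be the row of $h_i$ and $b_i$ its last column. Let $x_i$ be the column of $v_i$ and $d_i$ its last row. By (O) and the Helly property of intervals, some column $x^*$ meets every $h_i$, and some row $y^*$ meets every $v_i$.

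Divide the chains into four classes, according to whether $x_i\ge x^*$ and whether $y_i\ge y^*$. By reflection, it suffices to treat a class in which $x_i\ge x^*$ and $y_i\ge y^*$ for all $i$. Within this class,
$$h_i\text{ crosses }v_j\iff x_j\le b_i\ \text{ and }\ y_i\le d_j .$$

We claim that every nonempty subset $P$ of the class has a member $i$ such that $h_i$ crosses $v_j$ for all $j\in P$. Repeatedly removing such a member then gives a triangular numbering.

Choose $r\in P$ with $x_r$ largest, and let $A=\{i\in P:b_i\ge x_r\}$. Then $r\in A$. Choose $i\in A$ with $y_i$ smallest.

Suppose $h_i$ does not cross $v_j$ for some $j\in P$. Since $x_j\le x_r\le b_i$, we have $y_i>d_j\ge y_j$. So $j\notin A$, and $h_j$ does not cross $v_r$. Therefore $h_r$ crosses $v_j$, which gives $y_r\le d_j<y_i$. This contradicts the choice of $i$.

**(b)** Let $N=m^2$. Keep the horizontal qubits in rows $1,\dots,m$. In these rows, also keep the vertical qubits whose column is divisible by $m$. Delete all other qubits. There are $Lm$ runs of each direction, and every horizontal run crosses every vertical run. So $\tau\ge Lm$.

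In a native embedding, bundle $i$ is empty for $i>m$, by (N1). By (N2), bundles with $i\le m$ use distinct columns among the $m$ leftmost and the $m$ rightmost columns of the window. At most two of these columns are divisible by $m$. So at most two bundles are nonempty, and $\nu\le2L$. ∎

## 7. Proof of Theorem 4

Membership in NP is clear. In a bipartite graph, say that two disjoint edges $hv$ and $h'v'$ are *joined* if $hv'$ or $h'v$ is an edge. A matching is *connected* if every two of its edges are joined. By (O), $\kappa$ is the largest size of a connected matching in the bipartite crossing graph of the runs.

Connected matching is NP-hard in general bipartite graphs [7], and the padding by dummy vertices below resembles a step in that paper. Our task is to obtain hardness for crossing graphs of wires. The use of two opposite families was suggested by the Middendorf–Pfeiffer construction for cliques of prescribed ell-shaped strings [8].

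### A selection problem

Take a 3-SAT formula with $n$ variables. Number its literals $3,6,\dots,6n$. Form two lists of sets:

- List 1 contains the clauses and the singletons $\{3j+1\}$, for $1\le j\le2n$.
- List 2 contains the pairs of complementary literals and the singletons $\{3j+2\}$, for $1\le j\le2n$.

A *valid selection* chooses one number from each set so that no number is chosen in both lists. A valid selection exists exactly when the formula is satisfiable: List 2 chooses the false literals, and List 1 chooses a true literal in each clause.

Note that strictly between any two numbers of one set lies a number forming a singleton of the other list.

### The bipartite graph

For each set $S$ in either list, create a *block* containing:

- a horizontal vertex $h_a$ and a vertical vertex $v_a$, both labelled $a$, for each $a\in S$;
- $|S|-1$ horizontal *dummies*, labelled $0$;
- $|S|-1$ vertical *dummies*, labelled $\infty$.

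Let $H_s$ and $V_s$ be the horizontal and vertical vertices arising from List $s$. Add sets $H_0$ and $V_0$ of horizontal and vertical vertices, each of size $|V_1|+1$. Every edge joins a horizontal vertex to a vertical one, and the edges are exactly the following.

1. Within a block, all horizontal–vertical pairs are adjacent, except $h_av_b$ with $a<b$.
2. For different blocks of the same list, $h$ is adjacent to $v$ when the block of $h$ comes earlier in the list.
3. For blocks of different lists, $h$ is adjacent to $v$ when the label of $h$ is smaller than that of $v$.
4. $H_0$ is complete to $V_0\cup V_1$, and $V_0$ is complete to $H_0\cup H_2$.

Call this graph $B$. Its two sides have the same size, which we call $N$.

**Claim.** *$B$ has a connected perfect matching if and only if a valid selection exists.*

*Proof.* Suppose a valid selection is given. Match $H_0$ with $V_0$. In each block, match $h_a$ with $v_a$ for the selected number $a$, and match the remaining non-dummies with the dummies. We check that all pairs of matching edges are joined.

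- An edge between $H_0$ and $V_0$ is joined to every other matching edge, by rule 4.
- Edges in different blocks of one list are joined, by rule 2.
- Of two edges in one block, at least one contains a dummy, so they are joined by rule 1.
- Edges from different lists are joined by rule 3 if either contains a dummy. Otherwise they are $h_av_a$ and $h_cv_c$ with $a\ne c$, and rule 3 again joins them.

Conversely, take a connected perfect matching. Since $|H_0|>|V_1|$, it contains an edge between $H_0$ and $V_0$. No edge between $H_1$ and $V_2$ is joined to that edge. So $H_1$ is matched into $V_1$, and hence onto $V_1$. It follows that $V_2$ is matched onto $H_2$.

Within a list, the vertical vertices of the first block are adjacent only to the horizontal vertices of that block. By induction, each block is matched within itself. The block of $S$ has only $|S|-1$ vertical dummies, so it contains a matching edge $h_av_b$ between non-dummies. By rule 1, $a\ge b$.

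Suppose $a>b$. The other list has a singleton $\{c\}$ with $b<c<a$, whose block gives the matching edge $h_cv_c$. By rule 3, this edge is not joined to $h_av_b$, a contradiction. So $a=b$, and we select $a$ from $S$.

By rule 3 again, two such edges from different lists are joined only if their labels differ. So the selection is valid. ∎

### Realizing $B$ by wires

In an $N\times N$ grid, give each horizontal vertex its own row and each vertical vertex its own column.

From left to right, the columns come in the order $V_2,V_0,V_1$. Labels are nondecreasing within $V_2$ and nonincreasing within $V_1$.

From bottom to top, the rows come in the order $H_2,H_0,H_1$. By rules 1 and 2, for $s=1,2$, the neighbourhoods in $V_s$ of the vertices of $H_s$ are totally ordered by inclusion. Order $H_1$ so that these neighbourhoods shrink going up, and $H_2$ so that they shrink going down.

Assign wires as follows.

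| Vertex in | Its wire meets exactly |
|---|---|
| $H_0$ | the columns of $V_0\cup V_1$ |
| $H_1$ | the columns of $V_0\cup V_1$ and of its neighbours in $V_2$ |
| $H_2$ | the columns of $V_2\cup V_0$ and of its neighbours in $V_1$ |
| $V_0$ | the rows of $H_2\cup H_0$ |
| $V_1$ | the rows of $H_2\cup H_0$ and of its neighbours in $H_1$ |
| $V_2$ | the rows of $H_0\cup H_1$ and of its neighbours in $H_2$ |

The chosen orders make each listed set an interval. The table shows that:

- all wires cross for the pairs $(H_0,V_0)$, $(H_0,V_1)$ and $(H_2,V_0)$;
- no wires cross for the pairs $(H_0,V_2)$ and $(H_1,V_0)$;
- for the other four pairs, two wires cross exactly when their vertices are adjacent in $B$.

Realize each wire in $\mathcal C_{N,N,L}$ using the first qubit of its direction in each of its cells, and delete all other qubits. The runs of this induced subgraph are exactly these wires, and their crossing graph is $B$. Thus $\kappa\ge N$ if and only if the formula is satisfiable. The construction takes polynomial time. ∎

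## References

1. K. Boothby, A. D. King, A. Roy. Fast clique minor generation in Chimera qubit connectivity graphs. *Quantum Information Processing* 15 (2016). arXiv:1507.04774.
2. C. Klymko, B. D. Sullivan, T. S. Humble. Adiabatic quantum programming: minor embedding with hard faults. *Quantum Information Processing* 13 (2014), 709–729.
3. E. Lobe, L. Schürmann, T. Stollenwerk. Embedding of complete graphs in broken Chimera graphs. *Quantum Information Processing* 20 (2021). arXiv:2012.12720.
4. E. Lobe, A. Lutz. Minor embedding in broken Chimera and Pegasus graphs is NP-complete. arXiv:2110.08325.
5. H. Tamaki. A polynomial time algorithm for bounded directed pathwidth. *Proceedings of WG 2011*.
6. A. S. Jobson, A. E. Kézdy, S. C. White. Connected matchings in chordal bipartite graphs. *Discrete Optimization* 14 (2014).
7. N. Alon, J. D. Cohen, T. L. Griffiths, P. Manurangsi, D. Reichman, I. Shinkar, T. Wagner, A. Yu. Multitasking capacity: hardness results and improved constructions. arXiv:1809.02835.
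8. M. Middendorf, F. Pfeiffer. The max clique problem in classes of string-graphs. *Discrete Mathematics* 108 (1992).
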